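# A Bernstein-type comparison theorem and the uniqueness threshold for interacting lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Singh and Teufel proved that weakly interacting lattice fermions have a unique KMS state when the interaction strength $J$ lies below a threshold of order $\beta^{-N}$ at low temperature. The constant in that threshold depends on the hopping, and $N$ grows with the dimension. We show that $\beta J\le c$ suffices, where $c$ depends only on the number of modes per site. This is optimal up to the value of $c$. If the quadratic part has a gap $g$ and the Hamiltonian decays at least stretched-exponentially, we obtain uniqueness at all temperatures and a gapped ground state for $J\lesssim g/\log\log(16+E/g)$, where $E$ is the local energy scale. This is optimal up to the iterated logarithm. In both regimes correlations decay, and arbitrarily strong defects act locally. The proofs rest on a comparison theorem whose smallness condition involves the degree of observables in the Majorana operators and is invariant under Bogoliubov transformations.

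## 1. Introduction

How strong must an interaction be to cause a phase transition in a system of lattice fermions? Split the Hamiltonian into a quadratic part with one-particle operator $h$ and an interaction of strength $J$ per site. Mean-field theory suggests that there is no transition at temperatures well above $J$, however large the hopping. It also suggests that an insulator with gap $g$ survives until $J$ is comparable to $g$.

Becker, Singh and Teufel [BST, Theorem 3.1] prove uniqueness of the KMS state for
$$J\le c_0\,\beta^{-1}(1+\beta)^{1-N},$$
where $c_0$ depends on the hopping and $N$ grows with the dimension. For gapped $h$ they obtain a threshold that is independent of $\beta$ but depends on the hopping through Schur norms of the Fermi projection.

We replace these two conditions by
$$J\le \frac{c}{\beta}\qquad\text{and}\qquad J\le\frac{c'g}{\log\log(16+E/g)} .$$
The constant $c$ does not depend on $h$, the lattice or the dimension. For example, the Hubbard model on $\mathbb Z^D$ has a unique KMS state whenever $\beta|U|$ is below an absolute constant, for all hopping amplitudes and chemical potentials.

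### The comparison theorem

Following [BST] and Matsui [Ma94], we extend equilibrium states to a doubled algebra, where they are annihilated by filtered operators $F_u$. The comparison theorem of [BST] requires $F_u$ to be close to its free counterpart in a norm that sums absolute values over the lattice. During a time $\beta$ a free particle spreads over many sites, and that norm pays for the spreading.

We measure the correction by its effect on polynomials of degree $n$ in the Majorana operators. Free evolution preserves the degree. By Bernstein's inequality, the commutator with the interaction has norm $O(Jn)$ on such polynomials.

To use this, we couple the $F_u$ to fresh ancilla modes. For the free family, the coupling exchanges system and ancillas. For a small perturbation, it moves all but a small fraction of the degree of an observable into the ancillas. Iteration contracts every local observable to a scalar. Spatial decay is needed only in the form of a finite bound, with no smallness.

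### Relation to previous work

The doubled algebra and the Fermi-weighted filter are taken from [BST]. So are the locality estimates for polynomially decaying interactions and the way in which clustering, stability and the gap are deduced from a comparison inequality. The bound on the commutator of a local Hamiltonian with an operator of bounded degree, and the decomposition into commuting layers behind it, are due to Kuwahara [Ku16]. Degree-weighted norms are used in [FFF26, F+26] to analyze propagation algorithms. Repeated coupling to fresh ancillas, Dyson estimates with a loss of analyticity radius, and cutoffs made by convolving step functions are standard devices. The new ingredients are the commutator estimate for extensive operators in Lemma 7.1, the flow estimate of Lemma 7.2, and the contraction obtained from them.

Other results for general quadratic parts also have thresholds that depend on the hopping.

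- Tong and Zhan [TZ25] prove fast mixing at each fixed temperature.
- The cumulant expansion of [C+25] reaches $\beta\lesssim J^{-1/(D+2)}$, and the method of [F+26] reaches $\beta\sim\log(1/J)$.
- Stability of the free gap is proved in [DRS19, Ha19].

Bakshi, Moitra and Tan [BMT26] treat the complementary regime, in which the temperature exceeds the hopping and the on-site interaction is arbitrary. For particular translation-invariant models, renormalization constructs equilibrium correlations at much lower temperatures [BGM06], without addressing uniqueness among all KMS states.

### Organization

Sections 2 and 3 give the setting and the results. Sections 4 and 5 state the comparison theorem and construct the annihilation families, and Section 6 combines them. The remaining proofs are in Sections 7 and 8.

## 2. Setting

### 2.1 The CAR algebra and interactions

Let $(\Gamma,d)$ be a countable metric space whose balls satisfy $|B_R(x)|\le C_\Gamma(1+R)^D$. Let $\mathcal A$ be the CAR algebra with $r$ modes per site, with local algebras $\mathcal A_Z$ and parity automorphism $\Theta$. Its Majorana generators are $\gamma_u$, $u\in\Gamma\times\{1,\dots,2r\}$, and $x_u$ is the site of $u$.

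A *weight* is a nondecreasing function $W\ge1$ with $W(0)=1$ and $W(R+R')\le W(R)W(R')$. An *interaction* assigns an even self-adjoint $\Xi(Z)\in\mathcal A_Z$ to each finite set $Z$. Put
$$\|\Xi\|_W=\sup_x\sum_{Z\ni x}|Z|\,W(\operatorname{diam}Z)\,\|\Xi(Z)\| .$$
The class $\mathfrak J_1$ consists of the interactions for which this is finite with $W=1$. Each $\Xi\in\mathfrak J_1$ generates a dynamics $\tau^\Xi$. It is the strong limit of the finite-volume dynamics, and the local operators form a core for its generator. KMS states and ground states exist, and KMS states are even [BST, Propositions B.1 and B.5, Lemma B.4].

An *equilibrium state at* $\beta\in(0,\infty]$ is a $\beta$-KMS state, or a ground state if $\beta=\infty$. A *defect* is any $\Psi\in\mathfrak J_1$. Its support $\Sigma$ is the union of the sets $Z$ with $\Psi(Z)\neq0$.

### 2.2 The model

Let $h=h^*=-\bar h$, and let $\Phi_h$ be the interaction with formal Hamiltonian $\frac14\sum h_{uv}\gamma_u\gamma_v$. Its dynamics sends $\gamma_u$ to $\sum_v(e^{-ith})_{uv}\gamma_v$. We study $\Phi=\Phi_h+V$ in the two regimes of [BST, Hypothesis 2.2].

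**Hypothesis 2.1.** The Schur norm $C_h=\sup_x\sum_yW_0(d(x,y))\|h_{xy}\|$ is finite, and one of the following holds.

- **(A)** $W_0(R)=e^{\mu R^\theta}$ with $\mu>0$ and $0<\theta\le1$, and $\|V\|_{W_0}<\infty$. In this case put $E=C_h+\|V\|_{W_0}$.
- **(B)** $W_0(R)=(1+R)^p$ with $p>D$, and $\sup_x\sum_{Z\ni x}e^{\kappa_0|Z|}W_0(\operatorname{diam}Z)\|V(Z)\|<\infty$. Here $\Gamma$ satisfies the cell-partition condition of [BST, Section 2.1], and $\kappa_0>0$ is the constant fixed in [BST, Hypothesis 2.2].

The *interaction strength* is
$$J=\sup_x\sum_{Z\ni x}|Z|^6\,\|V(Z)\| .$$
It carries no spatial weight. In both regimes it is bounded by a constant times the norm of $V$ in the hypothesis.

## 3. Main results

### 3.1 Uniqueness of equilibrium states

**Theorem 3.1.** Assume Hypothesis 2.1.

(i) *With a free gap.* Assume regime (A) and $\operatorname{spec}(h)\cap(-g,g)=\varnothing$ with $g>0$. There is $c'>0$, depending only on $r,C_\Gamma,D,\mu,\theta$, such that if
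$$J\le\frac{c'g}{\log\log(16+E/g)},$$
then $\Phi$ has exactly one equilibrium state $\omega_\beta$ at every $\beta\in(0,\infty]$. The GNS Hamiltonian of $\omega_\infty$ has a simple eigenvalue $0$ and no spectrum in $(0,3g/4)$.

(ii) *Without a gap.* There is $c>0$, depending only on $r$, such that $\Phi$ has exactly one $\beta$-KMS state $\omega_\beta$ whenever $0<\beta<\infty$ and $\beta J\le c$.

### 3.2 Locality of equilibrium states

**Theorem 3.2.** Assume the hypotheses of either part of Theorem 3.1. In case (i) fix $0<\theta'<\theta$, and in case (ii) with regime (A) put $\theta'=\theta$. There are $C_*,\mu_*>0$, independent of $\beta$ in case (i), for which the following holds with
$$P(R)=e^{-\mu_*R^{\theta'}}\ \text{ in (A)},\qquad P(R)=(1+R)^{-\mu_*}\ \text{ in (B)} .$$
Let $Y,Y'$ be finite, $A\in\mathcal A_Y$ and $B\in\mathcal A_{Y'}$.

(a) For every defect $\Psi$ with support $\Sigma$ and every equilibrium state $\rho$ of $\Phi+\Psi$ at $\beta$,
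$$|\rho(A)-\omega_\beta(A)|\le C_*|Y|\,\|A\|\,P(d(Y,\Sigma)).$$

(b) Correlations satisfy
$$|\omega_\beta(AB)-\omega_\beta(A)\omega_\beta(B)|\le C_*|Y|\,\|A\|\|B\|\,P(d(Y,Y')).$$

On their smaller coupling intervals, the spatial bounds of [BST] are finer than these. They contain sums over sites, have explicit rates, and keep the exponent $p$ in regime (B). We do not recover these refinements, and we do not treat regime (B) in part (i).

### 3.3 Optimality

**Proposition 3.3.** Let $\Gamma=\mathbb Z^2$ and $r=1$. For all $\beta>0$ and $g\ge0$ there are an on-site $h$ with spectrum $\{\pm g\}$ and a nearest-neighbor $V$ with $J=g/2+256/\beta$ such that $\Phi$ has several $\beta$-KMS states.

Thus part (ii) of Theorem 3.1 is sharp up to the constant, and part (i) up to the constant and the iterated logarithm. We do not know whether that logarithm can be removed.

## 4. A comparison theorem of Bernstein type

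### 4.1 Setting

Let $\mathcal C$ be a CAR algebra over $\Gamma$ with annihilation operators $c_u$, $u\in\mathcal I=\Gamma\times\{1,\dots,n_0\}$. Adjoin ancilla annihilation operators $\xi_u$, $u\in\mathcal I$, located at the same sites. The resulting CAR algebra $\mathcal B$ has $\nu=4n_0$ Majoranas per site, again written $\gamma_v$.

Let $\mathcal P_n\subset\mathcal B$ be the closed span of the products of at most $n$ Majoranas. For even $H\in\mathcal B$ define the *Bernstein seminorm*
$$\mathsf b(H)=\sup\Bigl\{\frac{\|[H,A]\|}{n\|A\|}: n\ge1,\ 0\ne A\in\mathcal P_n\Bigr\}\le 2\|H\| .$$
Bogoliubov automorphisms preserve both $\mathcal P_n$ and $\mathsf b$.

We also need weighted versions. Let $N$ be a norm-continuous seminorm, let $\mathbb C\mathbf 1=X_0\subset X_1\subset\cdots$ be subspaces, and let $w\ge0$ be a function on $\mathbb N_0$. Define $N_w(x)$ as the infimum of all $t$ such that $x$ is a norm limit of finite sums $\sum_ix_i$ with
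$$x_i\in X_{n_i},\qquad \sum_iw(n_i)N(x_i)\le t .$$
This functional is sublinear and lower semicontinuous. It therefore obeys the triangle inequality for norm-convergent series and integrals. To prove $N_w(Tx)\le CN_{w'}(x)$ for a norm-continuous linear map $T$, it is enough to check $N_w(Tx)\le Cw'(n)N(x)$ for $x\in X_n$.

We write $N_{(k)}$ when $w(n)=n^k$, and $N_\zeta$ when $w(n)=e^{\zeta n}$. Unless stated otherwise, $X_n$ is $\mathcal P_n$, or its even part if $N=\mathsf b$. In particular,
$$\operatorname{dist}(A,\mathbb C\mathbf 1)\le\|A\|_{(1)},\qquad \|[H,A]\|\le\mathsf b(H)\|A\|_{(1)} .\tag{4.1}$$

**Hypothesis 4.1.** The odd operators $F_u\in\mathcal C$, $u\in\mathcal I$, have the following properties.

(a) *Locality.* There are odd $F_{u,Z}\in\mathcal C_Z$ with $F_u=\sum_{Z\ni x_u}F_{u,Z}$ and
$$\sup_z\sum_u\sum_{Z\ni z,x_u}|Z|\,W(\operatorname{diam}Z)\|F_{u,Z}\|\le\Lambda<\infty .$$

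(b) *Smallness.* For the image $(F_u^0)$ of $(c_u)$ under some Bogoliubov automorphism of $\mathcal C$, the operators
$$G_1^I=\sum_{u\in I}\bigl(\xi_u^*(F_u-F_u^0)+\text{h.c.}\bigr),\qquad I\subset\mathcal I\text{ finite},$$
converge in norm to some $G_1$ as $I\uparrow\mathcal I$, and $\mathsf b_{(2)}(G_1)\le\varepsilon_0$.

### 4.2 The comparison theorem

**Theorem 4.2.** There is an absolute constant $\varepsilon_0>0$ with the following property. Assume Hypothesis 4.1. Let $\varphi$ be a bounded linear functional on $\mathcal C$ with $\varphi(\mathbf 1)=0$ and
$$|\varphi(F_u^*X)|+|\varphi(X'F_u)|\le\mathfrak s_u\max\{\|X\|,\|X'\|\}\qquad(X,X'\in\mathcal C,\ u\in\mathcal I).$$
Then, for finite $Y$ and $A\in\mathcal C_Y$,
$$|\varphi(A)|\le4\nu|Y|\,\|A\|\,\|\varphi\|^{1-\alpha}S^\alpha,$$
where
$$S=\sup_u\frac{\mathfrak s_u}{W(d(x_u,Y))},\qquad\alpha=\frac{\log2}{\log4+2\pi\nu\Lambda}.$$
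If $W$ is unbounded, the conclusion also holds when $(F_u)$ is a limit, in norm for each $u$, of families satisfying Hypothesis 4.1 with fixed $W$ and $\Lambda$.

The locality constant $\Lambda$ may be arbitrarily large. It affects only the exponent $\alpha$.

### 4.3 Consequences

**Corollary 4.3.** Let $(F_u)$ be as in Theorem 4.2, and let $\omega$ be a state with $\omega(F_u^*F_u)=0$ for all $u$. Let $A\in\mathcal C_Y$ and $B\in\mathcal C_{Y'}$.

(a) If a state $\rho$ satisfies $\rho(F_u^*F_u)^{1/2}\le\delta/W(d(x_u,\Sigma))$ for all $u$, then
$$|\rho(A)-\omega(A)|\le8\nu|Y|\,\|A\|\,\bigl(\delta/W(d(Y,\Sigma))\bigr)^\alpha .$$

(b) We have
$$|\omega(AB)-\omega(A)\omega(B)|\le8\nu|Y|\,\|A\|\|B\|\,\bigl(\Lambda/W(d(Y,Y'))\bigr)^\alpha.$$

*Proof.* By Cauchy–Schwarz, $\omega(F_u^*X)=\omega(X'F_u)=0$. For (a), take $\varphi=\rho-\omega$ and $\mathfrak s_u=2\rho(F_u^*F_u)^{1/2}$.

For (b), take $\varphi(X)=\omega(XB)-\omega(X)\omega(B)$. Then $\|\varphi\|\le2\|B\|$ and $\varphi(F_u^*X)=0$, while
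$$\varphi(X'F_u)=\omega\bigl(X'(F_uB-\Theta(B)F_u)\bigr).$$
Only the terms $F_{u,Z}$ with $Z\cap Y'\neq\varnothing$ contribute, so we may take $\mathfrak s_u=2\Lambda\|B\|/W(d(x_u,Y'))$. This bound passes to limits of families. In both cases, submultiplicativity of $W$ bounds $S$. ∎

## 5. Annihilation families on the doubled CAR algebra

### 5.1 State extensions

From now on $\mathcal C=\mathcal A\,\widehat\otimes\,\mathcal A$ in all applications. Its Majoranas are $\gamma_{u,1},\gamma_{u,2}$, and $c_u=\frac12(\gamma_{u,1}+i\gamma_{u,2})$. Thus $n_0=2r$ and $\nu=8r$.

Let $\mathfrak t$ be the linear anti-automorphism of $\mathcal A$ that fixes each Majorana. It is isometric and preserves supports. Put $\Xi^{\rm st}=\Xi^{(1)}+(\mathfrak t\Xi)^{(2)}$, where the superscripts indicate the two copies. The one-particle operator of $\Phi_h^{\rm st}$ is $h\oplus(-h)$.

Let $\hat k$ be real and smooth, and suppose that it and its first two derivatives have Gaussian decay. Define
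$$k(t)=\frac1{2\pi}\int\hat k(\omega)e^{-i\omega t}d\omega,\qquad c_u[k;\Xi]=\int k(t)\,\tau_t^{\Xi^{\rm st}}(c_u)\,dt .$$

**Proposition 5.1** ([BST]). Let $\Xi\in\mathfrak J_1$.

(a) Suppose $\hat k(-\omega)=e^{\beta\omega/2}\hat k(\omega)$. Every $\beta$-KMS state $\rho$ of $\Xi$ is the first marginal of a state $\hat\rho$ on $\mathcal C$ whose GNS vector is annihilated by all $c_u[k;\Xi]$.

(b) Every ground state $\rho$ of $\Xi$ is the first marginal of a ground state $\hat\rho$ of $\Xi^{\rm st}$. If $\hat k=0$ on $(-g_*,\infty)$, then $c_u[k;\Xi]$ vanishes on the spectral subspace $[0,g_*)$ of the GNS Hamiltonian of $\hat\rho$.

Part (a) is [BST, Proposition 5.1] applied to $A=\int k(t)\tau^\Xi_t(\gamma_u)\,dt$. This element is entire analytic with $\tau_{-i\beta/2}^\Xi(A)=A^*$, and $A^{(1)}+i\,\mathfrak t(A^*)^{(2)}=2c_u[k;\Xi]$ by [BST, Lemmas B.2 and B.8]. The extension in (b) is given by [BST, Lemmas B.2 and B.6]. The last assertion holds because $c_u[k;\Xi]$ lowers the energy by at least $g_*$.

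### 5.2 Filters

Let
$$\hat q(\omega)=e^{-\omega^2/L^2}(1+e^{\beta\omega})^{-1/2},$$
where the second factor means $\mathbf 1_{\{\omega<0\}}$ if $\beta=\infty$. The two cases below refer to Theorem 3.1.

In **case (ii)** take $L=(1+C_h)(1+1/\beta)$ and $\hat k=\hat q$. This is the Fermi-weighted filter of [BST].

In **case (i)** take $L=C_h$. For an integer $M\ge2$, to be chosen in Section 8, put
$$\eta=\frac{g}{16(1+\log M)} .$$
Let $f_i$ be the uniform probability density on $[-\eta/i,\eta/i]$. Let $f$ be an even probability density of Gevrey order $\sigma=\theta/\theta'>1$, supported in $[-g/16,g/16]$. Set
$$\hat k=\hat q\chi,\qquad\chi=1-\mathbf 1_{[-7g/8,7g/8]}*f_1*\dots*f_M*f .$$
The function $\chi$ is even. It vanishes for $|\omega|\le3g/4$ and equals $1$ for $|\omega|\ge g$.

In both cases Proposition 5.1 applies, with $g_*=3g/4$ when $\beta=\infty$.

**Lemma 5.2.** With an absolute constant $C$, in case (ii),
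$$|k(t)|\le C|t|^{-1}e^{-|t|/(2\beta)} .$$
In case (i), for all $\beta\in(0,\infty]$,
$$|k(t)|\le C/|t|,\qquad |k(t)|\le C\eta\Bigl(\frac n{\eta|t|}\Bigr)^n\quad(2\le n\le M).$$
In case (i) we also have $|k(t)|\le C'e^{-a|t|^{1/\sigma}}$, with $C',a>0$ independent of $\beta$.

### 5.3 The interacting families

Let $\mathsf M=e^{h^2/L^2}$. Since $L\ge C_h$, its $W_0$-weighted Schur norm and its operator norm are at most $e$. Define
$$F_u[\Xi]=\sqrt2\sum_v\mathsf M_{uv}\,c_v[k;\Xi].$$
With $\mathsf a(\omega)=(1+e^{-\beta\omega})^{-1/2}$, functional calculus gives
$$F_u^0:=F_u[\Phi_h]=\frac1{\sqrt2}\sum_v\bigl(\mathsf a(h)_{uv}\gamma_{v,1}+i\,\mathsf a(-h)_{uv}\gamma_{v,2}\bigr).$$
This is the image of $(c_u)$ under a Bogoliubov automorphism [BST, Section 5.3 and Remark 5.2].

For finite $U\subset\Gamma$, let $V_U$ consist of the terms of $V$ supported in $U$.

**Proposition 5.3.** For suitable $c$, $c'$ and $M$, the hypotheses of Theorem 3.1 imply the following. The families $F_u[\Phi_h+V_U]$ satisfy Hypothesis 4.1 with $W$ and $\Lambda$ independent of $U$. They converge in norm to $F_u[\Phi]$ as $U\uparrow\Gamma$. For every defect,
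$$\|F_u[\Phi+\Psi]-F_u[\Phi]\|\le C'/W(d(x_u,\Sigma)),\tag{5.1}$$
with $C'$ independent of $\Psi$. Here $W(R)=e^{\mu'R^{\theta'}}$ for some $\mu'>0$ in regime (A), and $W=W_0$ in regime (B). In case (i) all constants are independent of $\beta$.

## 6. Proofs of the results in Section 3

*Proof of Theorems 3.1 and 3.2.* By Proposition 5.3, Theorem 4.2 applies to $F_u=F_u[\Phi]$. By Proposition 5.1, the extension of every equilibrium state of $\Phi$ is annihilated by this family. Corollary 4.3(a) with $\delta=0$ shows that any two such extensions coincide. Restriction to the first copy gives uniqueness.

If $\rho$ is an equilibrium state of $\Phi+\Psi$, then $\hat\rho$ is annihilated by $F_u[\Phi+\Psi]$. Hence
$$\hat\rho(F_u^*F_u)^{1/2}\le\|F_u-F_u[\Phi+\Psi]\| .$$
Now (5.1) and Corollary 4.3(a) give Theorem 3.2(a). Part (b) follows from Corollary 4.3(b).

For the gap, let $(\pi,\mathcal H,\Omega)$ be the GNS triple of $\hat\omega_\infty$. Let $\Omega'\perp\Omega$ lie in the spectral subspace $[0,3g/4)$. Both vectors are annihilated by all $F_u$. The functional $\varphi(A)=\langle\Omega',\pi(A)\Omega\rangle$ therefore satisfies the assumption of Theorem 4.2 with $\mathfrak s_u=0$. So $\varphi=0$, and $\Omega'=0$ by cyclicity. The GNS space of $\omega_\infty$ is the invariant subspace generated from $\Omega$ by the first copy, and it inherits the gap. ∎

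*Proof of Proposition 3.3.* Put $s_x=2n_x-1$, where $n_x$ is the occupation number. Take
$$\Phi_h=\frac g2\sum_xs_x,\qquad V=-\Phi_h-\beta^{-1}\sum_{\langle xy\rangle}s_xs_y .$$
Then $J=g/2+4\cdot2^6/\beta$. Moreover, $\beta\Phi$ is the Ising model at coupling $1$, which exceeds the critical value $\frac12\log(1+\sqrt2)$. Limit points of its Gibbs states with plus and minus boundary conditions are KMS states [BR97, Proposition 5.3.25]. They have different expectations of $s_0$. ∎

## 7. Proof of the comparison theorem

### 7.1 Bernstein inequalities

We use Bernstein's classical inequality: an entire function of exponential type at most $\kappa$ that is bounded on $\mathbb R$ satisfies $|f'(0)|\le\kappa\sup_{\mathbb R}|f|$. Applying linear functionals extends it to Banach-space values.

**Lemma 7.1.**

(a) If $Q=\frac14\sum q_{vw}\gamma_v\gamma_w$ with $q=q^*=-\bar q$ of finite rank, then $\mathsf b(Q)\le\|q\|$.

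(b) Let $K\in\mathcal B$ be a finite sum of interaction terms $K(Z)$ with $|Z|\le m$ and $\sup_x\sum_{Z\ni x}\|K(Z)\|\le J_0$. Then
$$\mathsf b(K)\le2mJ_0,\qquad\mathsf b([K,H])\le2\nu m^2J_0\,n\,\mathsf b(H)\quad\text{for even }H\in\mathcal P_n .$$

*Proof.* (a) For a polynomial $A$ of degree at most $n$, the function $e^{itQ}Ae^{-itQ}$ has exponential type at most $n\|q\|$. Its norm on $\mathbb R$ is $\|A\|$.

(b) Go through the nonzero terms one at a time. Assign to $Z$ a set $I_Z\subset[0,mJ_0]$ of measure $\|K(Z)\|$, disjoint from all earlier $I_{Z'}$ with $Z'\cap Z\ne\varnothing$. This is possible because those sets have total measure at most
$$|Z|(J_0-\|K(Z)\|)\le mJ_0-\|K(Z)\|.$$
Then
$$K=\int_0^{mJ_0}K_s\,ds,\qquad K_s=\sum_{Z:\,s\in I_Z}\frac{K(Z)}{\|K(Z)\|},$$
and the terms of each $K_s$ have disjoint supports.

Let $\phi_t$ be conjugation by $e^{itK_s}$. At most $n$ terms of $K_s$ fail to commute with a given monomial of degree at most $n$. Hence, for $A\in\mathcal P_n$, the function $\phi_t(A)$ is a finite sum of exponentials with frequencies in $[-2n,2n]$, and it takes values in $\mathcal P_{\nu mn}$. Bernstein's inequality gives $\mathsf b(K_s)\le2$.

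For $H\in\mathcal P_n$ and $A\in\mathcal P_l$, consider
$$[\phi_t(H),A]=\phi_t\bigl([H,\phi_{-t}(A)]\bigr).$$
The left side has frequencies in $[-2n,2n]$. The right side has norm at most $\nu ml\,\mathsf b(H)\|A\|$. Therefore $\mathsf b([K_s,H])\le2\nu mn\,\mathsf b(H)$. Integrating over $s$ proves both bounds. ∎

### 7.2 Flows with small generators

Our generators contain terms of arbitrarily high degree with only polynomially small coefficients, so a single Dyson expansion does not suffice. We add the terms one scale at a time. After each step, interpolation restores the constant.

**Lemma 7.2.** Let $N$ and $(X_n)$ be as in Section 4.1. Let $D_j(t)=i[H_j(t),\cdot\,]$, for $0\le j\le\bar\jmath$ and $t\in[0,1]$, where $H_j(t)$ is even, self-adjoint and continuous in $t$. Suppose that
$$D_j(t)X_n\subset X_{n+4^j},\qquad N(D_j(t)x)\le a_j\,n\,N(x)\quad(x\in X_n).$$
Let $\phi^j_{t,s}$, $0\le s\le t\le1$, be the propagator of $D_0+\dots+D_j$. Suppose that $N(\phi^j_{t,s}x)\le KN(x)$ for all $j$, where $K\ge1$.

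There are $\epsilon,C>0$, depending only on $K$, such that for $k\in\{1,2\}$,
$$\sum_j4^{(k+1)j}a_j\le\epsilon\quad\Longrightarrow\quad N_{(k)}(\phi^{\bar\jmath}_{t,s}x)\le C\,N_{(k)}(x).$$

*Proof.* **Interpolation.** If $N(y)\le a$ and $N_\zeta(y)\le b$, then
$$N_{\vartheta\zeta}(y)\le3a^{1-\vartheta}b^\vartheta\qquad(0<\vartheta<1).\tag{7.1}$$
By approximation we may assume that $y=\sum y_i$ is a finite sum with $\sum e^{\zeta n_i}N(y_i)\le b$, and that $0<a\le b$. Put $R=\zeta^{-1}\log(b/a)$. The terms with $n_i>R$ satisfy $\sum N(y_i)\le a$. The sum of the remaining terms therefore lies in $X_{\lfloor R\rfloor}$ and has seminorm at most $2a$. So
$$N_{\vartheta\zeta}(y)\le2ae^{\vartheta\zeta R}+be^{-(1-\vartheta)\zeta R},$$
which is (7.1).

**Induction over scales.** Put
$$C_1=18K,\qquad C_2=e^4C_1,\qquad\kappa_j=C_2\sum_{i\le j}4^ia_i .$$
Choose $\epsilon=\log2/C_2$, so that $\kappa_j\le\log2$. We claim that, with $\Delta=t-s$,
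$$N_\zeta(\phi^j_{t,s}x)\le C_1N_{\zeta e^{\kappa_j\Delta}}(x)\qquad(0<\zeta\le4^{-j}).\tag{7.2}$$
This is trivial for $j=-1$, with $\phi^{-1}=\mathrm{id}$. Assume it for $j$.

Since $n\le e^{\delta n}/(e\delta)$, we have
$$N_\zeta(D_{j+1}x)\le e^3a_{j+1}\delta^{-1}N_{\zeta+\delta}(x)\qquad(\zeta\le4^{-j},\ \delta>0).$$
Expand $\phi^{j+1}_{t,s}=\sum_{l\ge0}\mathcal D_l$ in the Dyson series about $\phi^j$. The term $\mathcal D_l$ contains $l$ factors $D_{j+1}$ and $l+1$ factors $\phi^j$, whose time intervals add up to $\Delta$. Use the increment $\delta/l$ for each factor $D_{j+1}$, and (7.2) for each factor $\phi^j$. If $\zeta':=(\zeta+\delta)e^{\kappa_j\Delta}\le4^{-j}$, this gives
$$N_\zeta(\mathcal D_lx)\le C_1^{l+1}\frac{\Delta^l}{l!}\Bigl(\frac{e^3a_{j+1}l}\delta\Bigr)^lN_{\zeta'}(x)\le C_1\Bigl(\frac{C_2a_{j+1}\Delta}\delta\Bigr)^lN_{\zeta'}(x).\tag{7.3}$$

If $a_{j+1}\Delta>0$, take $\zeta=\zeta_*:=4^{-j}/2$ and $\delta=2C_2a_{j+1}\Delta$. Otherwise let $\delta\downarrow0$. Then $\zeta'\le\zeta_*e^{\kappa_{j+1}\Delta}\le4^{-j}$. Summing over $l$ gives, for $x\in X_n$,
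$$N_{\zeta_*}(\phi^{j+1}_{t,s}x)\le2C_1\exp\bigl(\zeta_*e^{\kappa_{j+1}\Delta}n\bigr)N(x).$$
Apply (7.1) with $a=KN(x)$ and $\vartheta\le\frac12$. Since $3K^{1-\vartheta}(2C_1)^\vartheta\le3\sqrt{2KC_1}=C_1$, this proves (7.2) for $j+1$.

**Polynomial weights.** Scalars are fixed, so let $x\in X_n$ with $n\ge1$. Let $j_0\ge0$ be minimal with $4^{j_0}\ge n$, and set $D_j=0$ for $j>\bar\jmath$. Since $N_{(k)}\le\zeta^{-k}N_\zeta$ for $k\in\{1,2\}$, (7.2) gives
$$N_{(k)}(\phi^{j_0}_{t,s}x)\le Cn^kN(x).$$
For $j\ge j_0$, use (7.3) with $\zeta=\delta=4^{-j-1}$ and sum over $l\ge1$. The ratio of this geometric series is at most $\log 2$, and $N_{\zeta'}(x)\le eN(x)$. Hence
$$N_{(k)}\bigl((\phi^{j+1}_{t,s}-\phi^j_{t,s})x\bigr)\le C\,4^{(k+1)(j+1)}a_{j+1}N(x).$$
Summation over $j$ finishes the proof. ∎

### 7.3 A propagation bound

Put $\partial_vy=\gamma_vy-\Theta(y)\gamma_v$. Let $\mathbb F_Z$ be the trace-preserving conditional expectation onto $\mathcal B_Z$. For $B\in\mathcal B_Z$ of parity $|B|\in\{0,1\}$, [BST, Lemmas A.7 and A.8] give
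$$\|By-\Theta^{|B|}(y)B\|\le\|B\|\sum_{x_v\in Z}\|\partial_vy\|,\qquad\|y-\mathbb F_Zy\|\le\tfrac12\sum_{x_v\notin Z}\|\partial_vy\| .\tag{7.4}$$
Define
$$\operatorname{osc}_Y(y)=\sum_vW(d(x_v,Y))\,\|\partial_vy\| .$$
The next lemma is a form of the Lieb–Robinson bound.

**Lemma 7.3.** For an interaction $\Xi$ on $\mathcal B$,
$$\operatorname{osc}_Y(\tau_t^\Xi y)\le e^{2\nu\|\Xi\|_W|t|}\operatorname{osc}_Y(y).$$

*Proof.* Suppose first that $H=\sum_Z\Xi(Z)$ converges absolutely. Then $y_t=\tau_t^\Xi y$ satisfies
$$\tfrac d{dt}\partial_vy_t=i[H,\partial_vy_t]+i\bigl((\partial_vH)y_t-\Theta(y_t)\partial_vH\bigr).$$
The first term generates isometries. By (7.4), the second has norm at most $\sum_w\mathsf H_{vw}\|\partial_wy_t\|$, where $\mathsf H_{vw}=2\sum_{Z\ni x_v,x_w}\|\Xi(Z)\|$. Iteration gives
$$\|\partial_vy_t\|\le\sum_w(e^{|t|\mathsf H})_{vw}\|\partial_wy\| .$$
The matrix $\mathsf H$ is symmetric, and its $W$-weighted row sums are at most $2\nu\|\Xi\|_W$. This proves the bound. The general case follows by finite-volume approximation and Fatou's lemma. ∎

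### 7.4 The auxiliary evolution

*Proof of Theorem 4.2.* Let $\mathbb E:\mathcal B\to\mathcal C$ be the conditional expectation given by the ancilla vacuum. It is a contractive, parity-preserving $\mathcal C$-bimodule map, and $\mathbb E(\xi_u^*y)=\mathbb E(y\xi_u)=0$. For finite $I\subset\mathcal I$ and $A\in\mathcal C$ put
$$G^I=\sum_{u\in I}(\xi_u^*F_u+F_u^*\xi_u),\qquad A_t=e^{itG^I}Ae^{-itG^I},\qquad T^IA=\mathbb E(A_{\pi/2}).$$

**Step 1: exchange of system and ancillas.** If $F_u$ is replaced by $F_u^0$, the flow acts for $u\in I$ by
$$F_u^0\mapsto\cos t\,F_u^0-i\sin t\,\xi_u,\qquad\xi_u\mapsto\cos t\,\xi_u-i\sin t\,F_u^0,$$
and it fixes the other modes. As $I\uparrow\mathcal I$, it converges strongly to a Bogoliubov flow $\mathcal R_t$. The map $\mathcal R_{\pi/2}$ sends $\mathcal C$ onto the ancilla algebra.

Since $G_1^I\to G_1$ in norm, the Dyson series shows that $T^I$ converges strongly to
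$$T=\mathbb E\circ\psi\circ\mathcal R_{\pi/2}|_{\mathcal C}.$$
Here $\psi$ is the propagator of $i[\mathcal R_{\pi/2-t}(G_1),\cdot\,]$ over $t\in[0,\pi/2]$.

**Step 2: contraction.** Let $\|\cdot\|_{(1)}$ on $\mathcal C$ refer to the subspaces $\mathcal C\cap\mathcal P_n$. We show that
$$\|TA\|_{(1)}\le\tfrac12\|A\|_{(1)} .\tag{7.5}$$
The map $T$ depends continuously on $G_1$. By lower semicontinuity we may therefore assume that $G_1=\sum_iH_i$ is a finite sum of even self-adjoint $H_i\in\mathcal P_{n_i}$, with $n_i\ge1$ and $\sum_in_i^2\,\mathsf b(H_i)\le2\varepsilon_0$.

Fix an integer $\ell\ge1$. Give each ancilla Majorana the weight $1$ and each Majorana of $\mathcal C$ the weight $\ell$. Let $X_n$ be the closed span of the monomials of total weight at most $n$. Then
$$X_n\subset\mathcal P_n\subset X_{\ell n},\qquad X_nX_m\subset X_{n+m},\qquad\mathbb EX_n\subset\mathcal C\cap\mathcal P_{\lfloor n/\ell\rfloor}.$$
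Collect the $H_i$ with $4^{j-1}<\ell n_i\le4^j$ into one generator $D_j$, and rescale time to $[0,1]$. Since $\mathcal R_t$ preserves $\mathcal P_n$ and $\mathsf b$, the assumptions of Lemma 7.2 hold with $N=\|\cdot\|$, $K=1$ and
$$\sum_j4^{2j}a_j\le16\pi\ell^2\varepsilon_0 .$$
Let $\epsilon$ and $C_0$ be the absolute constants of that lemma for $K=1$. Choose $\ell\ge2C_0$, and then $\varepsilon_0=\epsilon/(16\pi\ell^2)$.

If $A\in\mathcal C\cap\mathcal P_n$, then $\mathcal R_{\pi/2}A$ involves only ancillas and lies in $X_n$. With respect to the filtration $(X_n)$, Lemma 7.2 gives $N_{(1)}(\psi\mathcal R_{\pi/2}A)\le C_0n\|A\|$. Applying $\mathbb E$ divides the weight by at least $\ell$. Hence $\|TA\|_{(1)}\le C_0n\|A\|/\ell$, which proves (7.5).

For $A\in\mathcal C_Y$ we have $\|A\|_{(1)}\le\nu|Y|\|A\|$. Since $\varphi(\mathbf 1)=0$, (4.1) and (7.5) give
$$|\varphi(T^nA)|\le2^{-n}\nu|Y|\,\|A\|\,\|\varphi\| .\tag{7.6}$$

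**Step 3: the error in each round.** For any $A\in\mathcal C$, the properties of $\mathbb E$ give
$$T^IA-A=i\int_0^{\pi/2}\sum_{u\in I}\bigl(F_u^*\,\mathbb E(\xi_uA_t)-\mathbb E(A_t\xi_u^*)\,F_u\bigr)dt .$$
Write $\xi_u=\frac12(\gamma_v+i\gamma_{v'})$. We have $\mathbb E(\xi_uy)=\mathbb E(\xi_uy-\Theta(y)\xi_u)$ and $\|\partial_v(y^*)\|=\|\partial_vy\|$. So both coefficients in the integrand have norm at most $\frac12(\|\partial_vA_t\|+\|\partial_{v'}A_t\|)$.

By Hypothesis 4.1(a), $G^I$ is the sum of an interaction whose $W$-norm is at most $2\Lambda$. Put $\lambda=2\pi\nu\Lambda$. The map $\mathbb E$ commutes with the Majorana derivatives of $\mathcal C$, so Lemma 7.3 gives
$$|\varphi(T^IA-A)|\le Se^\lambda\operatorname{osc}_Y(A),\qquad\operatorname{osc}_Y(T^IA)\le e^\lambda\operatorname{osc}_Y(A).$$
For $A\in\mathcal C_Y$ we have $\operatorname{osc}_Y(A)\le\nu|Y|\|A\|$. Sum over $n$ rounds, let $I\uparrow\mathcal I$, and add (7.6). This yields
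$$|\varphi(A)|\le\nu|Y|\,\|A\|\bigl(2^{-n}\|\varphi\|+(2e^\lambda)^nS\bigr)\qquad(n\ge0).$$
If $S=0$, let $n\to\infty$. If $S>\|\varphi\|$, the assertion is trivial. Otherwise take the largest $n$ with $(4e^\lambda)^nS\le\|\varphi\|$. The bracket is then at most $2^{1-n}\|\varphi\|\le4\|\varphi\|(S/\|\varphi\|)^\alpha$.

**Step 4: limits of families.** Replacing $F_u$ by an approximant $F_u'$ increases $\mathfrak s_u$ by at most $2\|\varphi\|\|F_u-F_u'\|$. These norms are bounded by $2\Lambda$ and tend to zero for each $u$. Since $W$ is unbounded and balls are finite, the resulting change in $S$ tends to zero. ∎

## 8. Technical details: filtering and locality

In this section $C$ depends only on $r$, and $C''$ depends only on $r,C_\Gamma,D,\mu,\theta$.

### 8.1 Filters

*Proof of Lemma 5.2.* The function $it\,k(t)$ is the inverse Fourier transform of $\hat k'$.

In case (ii), both factors of $\hat q$ are holomorphic and bounded on the strip $|\operatorname{Im}\omega|\le1/(2\beta)$. Their derivatives have bounded $L^1$ norms on horizontal lines in the strip. All these bounds are absolute because $\beta L\ge1$. Shifting the contour proves the claim.

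In case (i), $\hat k$ is a product of three functions with values in $[0,1]$, each of total variation at most $2$. This gives $|k(t)|\le C/|t|$.

On the sectors $|\operatorname{Im}\omega|\le|\operatorname{Re}\omega|/2$, $\omega\neq0$, the function $\hat q$ extends holomorphically with $|\hat q|\le2$, for every $\beta$. Indeed, $\operatorname{Re}(1+e^{-\beta z})\ge1-e^{-\pi}$ in the right sector, and there $\hat q(z)=e^{-z^2/L^2-\beta z/2}(1+e^{-\beta z})^{-1/2}$. Cauchy's estimate gives
$$|\hat q^{(l)}(\omega)|\le2\,l!\,(4/|\omega|)^l\le2\,l!\,\eta^{-l}\qquad(\omega\in\operatorname{supp}\chi).$$
Let one derivative fall on the indicator function in $\chi$, and one on each of $f_1,\dots,f_{l-1}$. This gives
$$\|\chi^{(l)}\|_1\le2(l-1)!\,\eta^{1-l}\qquad(1\le l\le M).$$
For $2\le n\le M$, Leibniz's rule now yields
$$\|\hat k^{(n)}\|_1\le(16+4n)\,n!\,\eta^{1-n}\le Cn^n\eta^{1-n}.$$
Here the term $16$ comes from integrating $|\hat q^{(n)}|$ over $|\omega|\ge3g/4$. Integration by parts gives the second bound.

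Letting the derivatives fall on $f$ instead gives $\|\hat k^{(n)}\|_1\le C'^{\,n+1}(n!)^\sigma$ for $n\ge2$, uniformly in $\beta$. Also $\|\hat k\|_1\le\sqrt\pi L$. Optimizing over $n$ proves the last bound. ∎

### 8.2 Degree growth under the physical dynamics

Fix a finite $U$. Let $\tau$ and $\tau^0$ be the dynamics of $(\Phi_h+V_U)^{\rm st}$ and $\Phi_h^{\rm st}$, acting trivially on the ancillas.

**Lemma 8.1.** For $Q$ as in Lemma 7.1(a) and all $t\in\mathbb R$,
$$\mathsf b_{(2)}(\tau_tQ-\tau_t^0Q)\le CJ|t|\,e^{CJ|t|}\,\|q\| .$$

*Proof.* Write $V_U^{\rm st}=\sum_jV_j$, where $V_j$ contains the terms with $4^{j-1}<\nu|Z|\le4^j$. Then $V_j\in\mathcal P_{4^j}$. Lemma 7.1(b) applies with $m\le4^j$ and $J_0\le CJ4^{-6j}$, and gives
$$\mathsf b(V_j)\le CJ4^{-5j},\qquad\mathsf b([V_j,H])\le CJ4^{-4j}\,n\,\mathsf b(H)\quad(H\in\mathcal P_n\text{ even}).\tag{8.1}$$
The same bounds hold for $\tau^0_{-t}(V_j)$, because $\tau^0$ is a Bogoliubov flow.

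The map $\tau^0_{-t}\tau_t$ is the propagator of $\sum_ji[\tau^0_{-t}(V_j),\cdot\,]$. Consider a time interval of length $c_1/J$, with $c_1>0$ small depending only on $r$, and rescale it to $[0,1]$. We use Lemma 7.2 twice.

First take $N=\|\cdot\|$ and $k=1$. The lemma applies to every partial sum of the generator and to the time-reversed equations. So all the corresponding propagators $\phi$ and their inverses are uniformly bounded for $\|\cdot\|_{(1)}$. By (4.1),
$$\|[\phi H,A]\|=\|[H,\phi^{-1}A]\|\le\mathsf b(H)\|\phi^{-1}A\|_{(1)} .$$
Hence $\mathsf b(\phi H)\le K\mathsf b(H)$ with an absolute constant $K$.

Now take $N=\mathsf b$ and $k=2$, and use the second bound in (8.1). This shows that $\tau_t$ is uniformly bounded for $\mathsf b_{(2)}$ when $|t|\le c_1/J$. By the group property,
$$\mathsf b_{(2)}(\tau_tH)\le Ce^{CJ|t|}\,\mathsf b_{(2)}(H)\qquad(t\in\mathbb R).$$
Finally,
$$\tau_tQ-\tau_t^0Q=i\int_0^t\tau_s\bigl([V_U^{\rm st},\tau^0_{t-s}Q]\bigr)\,ds .\tag{8.2}$$
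By (8.1) with $n=2$ and Lemma 7.1(a), the commutator has $\mathsf b_{(2)}$-seminorm at most
$$\sum_j(4^j+2)^2\,CJ4^{-4j}\|q\|\le CJ\|q\| .$$
Inserting this into (8.2) proves the lemma. ∎

### 8.3 Proof of Proposition 5.3

The generators of the truncated dynamics converge on the core of local operators. The Trotter–Kato theorem and dominated convergence therefore give $F_u[\Phi_h+V_U]\to F_u[\Phi]$. Put $c_u'=\sum_v\mathsf M_{uv}c_v$.

**Locality in regime (A).** The doubled interactions have $W_0$-norm at most $CE$, and $\operatorname{osc}_{\{x_u\}}(c_u')\le C$ for the weight $W_0$. Lemma 7.3 and (7.4) give
$$\|(1-\mathbb F_{B_R(x_u)})\tau_tc_u'\|\le C\min\{1,e^{CE|t|-\mu R^\theta}\},\tag{8.3}$$
and the same bound for $\tau^0$. Integrate against $|k(t)|$, splitting the integral at $CE|t|=\mu R^\theta/2$. Lemma 5.2 and $k\in L^1$ give
$$\int|k(t)|\min\{1,e^{CE|t|-\mu R^\theta}\}\,dt\le C'e^{-8\mu'R^{\theta'}}\tag{8.4}$$
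for some $C',\mu'>0$. These are independent of $\beta$ in case (i).

Decompose $F_u[\Phi_h+V_U]$ with the shell maps
$$\mathbb S_0=\mathbb F_{B_1(x_u)},\qquad\mathbb S_i=\mathbb F_{B_{2^i}(x_u)}-\mathbb F_{B_{2^{i-1}}(x_u)}\quad(i\ge1).$$
For $W(R)=e^{\mu'R^{\theta'}}$, the sum in Hypothesis 4.1(a) is at most a constant times
$$\sum_i2^{2iD}\exp\bigl(\mu'2^{(i+1)\theta'}-8\mu'2^{(i-1)\theta'}\bigr)<\infty .$$

For (5.1), let $\Phi'$ consist of the terms of $\Phi$ that do not meet $\Sigma$. If $x_v\notin\Sigma$, then $y_s=\tau_s^{\Phi'}(\gamma_v)$ commutes with every term of $\Psi$. Apply Duhamel's formula in finite volume, followed by (7.4) and Lemma 7.3. For $\Xi\in\{\Phi,\Phi+\Psi\}$ this gives
$$\|\tau_t^\Xi(\gamma_v)-y_t\|\le\int_{|s|\le|t|}\sum_{Z\cap\Sigma\neq\varnothing}\|[\Phi(Z),y_s]\|\,ds\le\frac{Ce^{CE|t|}}{W_0(d(x_v,\Sigma))}.$$
The same argument applies to the second copy, and for $x_v\in\Sigma$ we use the trivial bound. Summing against $\mathsf M$ and using (8.4) with $R=d(x_u,\Sigma)$ proves (5.1).

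**Locality in regime (B).** Only case (ii) occurs, and our family is the Fermi-weighted family of [BST] at coupling $\lambda=1$. Their Propositions 5.3(ii), 5.5(ii) and 5.6(ii) give three statements with weight $W_0$:

- the coefficients of $F_u^0$ have finite weighted Schur norm;
- $F_u[\Phi_h+V]-F_u^0$ has a decomposition as in Hypothesis 4.1(a);
- the defect bound (5.1) holds.

The constants depend on $V$ only through an upper bound for its norm in (B), so they are uniform in $U$. Assigning the term of $F_u^0$ with Majorana label $v$ to the set $\{x_u,x_v\}$ completes Hypothesis 4.1(a).

**Smallness.** Put
$$Q_t^I=\sqrt2\,k(t)\sum_{u\in I}\xi_u^*c_u'+\text{h.c.}$$
Then
$$G_1^I=\int(\tau_t-\tau_t^0)(Q_t^I)\,dt .$$
The one-particle operator of $Q^I_t$ has finite rank and norm at most $C|k(t)|$, and it converges strongly as $I\uparrow\mathcal I$. Since $V_U^{\rm st}$ is a polynomial in finitely many Majoranas, the commutator in (8.2) converges in norm. Dominated convergence shows that $G_1^I$ converges in norm. By lower semicontinuity, it remains to bound $\mathsf b_{(2)}(G_1^I)$ uniformly in $I$ and $U$.

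*Case (ii).* Lemmas 5.2 and 8.1 give
$$\mathsf b_{(2)}(G_1^I)\le CJ\int e^{-|t|/(2\beta)+CJ|t|}\,dt .$$
This is at most $\varepsilon_0$ when $\beta J\le c$, with $c$ depending only on $r$.

*Case (i).* Put $t_*=eM/\eta$. In Lemma 5.2 take $n=\lfloor\eta|t|/e\rfloor$ for $2e/\eta\le|t|\le t_*$, and $n=M$ for $|t|>t_*$. For shorter times use the bound $C/|t|$. We obtain
$$|t\,k(t)|\le Ce^{-\eta|t|/4}\quad(|t|\le t_*),\qquad|k(t)|\le C\eta\,e^{-M}(t_*/|t|)^M\quad(|t|>t_*).$$
By Lemma 8.1, the times $|t|\le t_*$ contribute at most $\varepsilon_0/2$ to $\mathsf b_{(2)}(G_1^I)$, provided that $J\le c_2\eta$. Here $c_2>0$ depends only on $r$.

For later times we use spatial locality. Decompose each $\tau_tc_u'$ with the maps $\mathbb S_i$. The $i$-th part of $\tau_tQ_t^I$ is a finite interaction of degree at most $\nu m$. By (8.3), Lemma 7.1(b) applies to it with
$$m\le C''2^{iD},\qquad J_0\le C''2^{iD}|k(t)|\min\{1,e^{CE|t|-\mu2^{(i-1)\theta}}\}.$$
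Its $\mathsf b_{(2)}$-seminorm is therefore at most $2\nu^2m^3J_0$. Summing over $i$ gives
$$\mathsf b_{(2)}(\tau_tQ_t^I)\le C''|k(t)|(1+E|t|)^{N_0},\qquad N_0=4D/\theta,$$
and the same bound holds for $\tau^0$.

We have $\eta t_*=eM$ and $Et_*\le44M^2E/g$. For $M\ge N_0+2$, the times $|t|>t_*$ thus contribute at most
$$C''e^{-M}\eta t_*(1+Et_*)^{N_0}\le C''e^{-M}M^{2N_0+1}(1+E/g)^{N_0}.$$
This is at most $\varepsilon_0/2$ for $M=\lceil M_0\log(16+E/g)\rceil$, where $M_0$ depends only on $r,C_\Gamma,D,\mu,\theta$. With this choice,
$$\eta\ge\frac{g}{C''\log\log(16+E/g)} .$$
The condition $J\le c_2\eta$ then follows from the hypothesis of Theorem 3.1(i), with $c'=c_2/C''$. Neither $M$ nor $c'$ depends on $\beta$ or $\theta'$. ∎
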